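\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\cqq}{{q'(\cdot)}}
\newcommand{\Kloc}{K^\alpha_{\mathrm{loc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}

\title[Poincar\'e inequalities and doubling at the boundary]{Sobolev-Poincar\'e inequalities with variable exponents and a doubling condition at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

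\begin{abstract}
We give necessary and sufficient conditions for the improved Sobolev-Poincar\'e inequality $\|f-f_\Omega\|_\qq\le C\|d^{1-\alpha}\nabla f\|_\pp$, where $1/\qq=1/\pp-\alpha/n$. We allow all $0\le\alpha\le1$, and $\pp$ may take the value $1$. Under a local hypothesis that permits everywhere discontinuous exponents, the inequality holds on a John domain if the $L^\qq$ norms of characteristic functions are doubling at the boundary. On inner uniform domains, and so on Lipschitz domains, this doubling condition is also necessary. This improves a theorem of Cruz-Uribe, L\'opez-Garc\'ia and Ojea, who assumed $\alpha<1$, $p_->1$ and log-H\"older continuity at the boundary; our exponents need not have boundary values. We also find the optimal bound on the interior oscillation of $\pp$. Finally, we characterize the inequality in terms of capacities, on every bounded domain and with no regularity assumption on the exponent.
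\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine the variable exponents for which the improved Sobolev-Poincar\'e inequality holds. We begin with the background. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, let $d(x)=\dist(x,\partial\Omega)$, and let $f_E$ denote the average of $f$ on a set $E$. Let $\pp:\Omega\to[1,\infty)$ be measurable, with essential infimum $p_-$ and essential supremum $p_+$. Our standing assumptions are
\begin{equation}\label{eq:standing}
0\le\alpha\le1,\qquad 1\le p_-\le p_+<\infty,\qquad \alpha p_+<n,\qquad \frac1\qq=\frac1\pp-\frac\alpha n .
\end{equation}
The inequality in question is
\begin{equation}\label{eq:SP}
\|f-f_\Omega\|_{L^\qq(\Omega)}\le C\|d^{1-\alpha}\nabla f\|_{L^\pp(\Omega)},\qquad f\in W^{1,\pp}(\Omega).
\end{equation}
For constant exponents it holds on every John domain. For the critical case $\alpha=1$ see Bojarski~\cite{Bo}; for $\alpha<1$ see Hurri-Syrj\"anen~\cite{Hu} and Drelichman and Dur\'an~\cite{DD}.

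For variable exponents the usual hypothesis is log-H\"older continuity~\cite{CF,DHHR}. With it, Harjulehto and H\"ast\"o~\cite{HH2} obtained critical embeddings that allow $p_-=1$. A weaker hypothesis is the Muckenhoupt-type condition
\begin{equation}\label{eq:K0}
\|\chi_Q\|_\qq\|\chi_Q\|_\cpp\le C|Q|^{1-\alpha/n}
\end{equation}
on all cubes of $\R^n$, due to Kopaliani~\cite{Ko} for $\alpha=0$ and to Cruz-Uribe and Roberts~\cite{CR} in general. Recently, Adamadze, Balci and Diening~\cite{ABD} derived Sobolev-Poincar\'e estimates from Kopaliani's condition, and Gon\c calves and Oikari~\cite{GO} bounded Riesz potentials using conditions of this type together with bounds for the maximal operator. Condition~\eqref{eq:K0} rules out a jump of any size across a hyperplane.

Cruz-Uribe, L\'opez-Garc\'ia and Ojea~\cite[Theorem~1.4]{CLO} showed that jumps are allowed in the interior. They proved~\eqref{eq:SP} on John domains when $\alpha<1$ and $p_->1$, under two hypotheses. The first is that for some $\sigma<1-\alpha$ we have $|1/p(x)-1/p(y)|<\sigma/n$ whenever $|x-y|$ is small. (They reach $\sigma=1-\alpha$ if $p_+<n$, and omit this hypothesis if $p_-\ge n$.) The second is the boundary log-H\"older condition $\partial LH_0^{\tau}$: the oscillation of $\pp$ on $B(x,\tau d(x))$ is at most $C/|\log(\tau d(x))|$ when $\tau d(x)\le1/2$. Here $\tau=\tau_K$ is a constant determined by the domain. They showed by example that this condition cannot be omitted, but left open whether it is necessary. They also asked what can replace log-H\"older continuity when $\alpha=1$.

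\medskip

We will show that $\partial LH_0^\tau$ is not necessary, and we will identify the condition that takes its place. Cubes are closed, with sides parallel to the axes; $\ell(Q)$ is the side length of $Q$ and $d(Q)=\dist(Q,\partial\Omega)$. A cube $Q\subset\Omega$ is \emph{interior} if $\diam Q\le2d(Q)$. An example is the cube $Q(x)$ with center $x$ and diameter $d(x)$. For $\tau\ge1$, let $S_{x,\tau}$ be the component of $\Omega\cap B(x,\tau d(x))$ that contains $x$.

\begin{definition}\label{def:doubling}
We write $\qq\in\partial D^\tau(\Omega)$, and say that $\qq$ is \emph{doubling at the boundary}, if there is a constant $C$ such that
\[ \|\chi_{S_{x,\tau}}\|_\qq\le C\|\chi_{Q(x)}\|_\qq\qquad\text{for all }x\in\Omega. \]
\end{definition}

Our local hypothesis is a relaxed form of~\eqref{eq:K0}. For $\lambda>0$, $r\ge1$ and $|E|>0$, put
\[ \mu_{\lambda,r}(E)=|E|\bigg(\frac1{|E|}\int_E\lambda^{rq(x)}\,dx\bigg)^{1/r}, \]
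and let $N_r(E)=1/\Lambda$, where $\mu_{\Lambda,r}(E)=1$. Thus $N_1(E)=\|\chi_E\|_\qq\le N_r(E)$.

\begin{definition}\label{def:local}
We write $\pp\in\Kloc(\Omega)$ if there exist $r>1$ and $C$ such that for every interior cube $Q$,
\[ N_r(Q)\|\chi_Q\|_\cpp\le C|Q|^{1-\alpha/n}\bigg(\frac{d(Q)}{\ell(Q)}\bigg)^{1-\alpha}=C\ell(Q)^{n-1}d(Q)^{1-\alpha}. \]
\end{definition}

Finally, we call $\Omega$ \emph{inner uniform} if there is a constant $A$ with the following property: any two points of a connected set $E\subset\Omega$ are joined by a curve $\gamma:[0,l]\to\Omega$, parametrized by arc length, such that $l\le A\diam E$ and $\min(s,l-s)\le A\,d(\gamma(s))$. This class contains all uniform domains, in particular Lipschitz domains and the Koch snowflake, and also domains such as the slit disc. See~\cite{Va}.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded John domain, assume~\eqref{eq:standing}, and let $\pp\in\Kloc(\Omega)$.
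\begin{enumerate}
\item[(a)] If $\qq\in\partial D^{\tau_K}(\Omega)$, then~\eqref{eq:SP} holds.
\item[(b)] If $\Omega$ is inner uniform and~\eqref{eq:SP} holds, then $\qq\in\partial D^\tau(\Omega)$ for every $\tau\ge1$.
\end{enumerate}
\end{theorem}

Part (a) applies to every exponent that satisfies~\eqref{eq:K0} on $\R^n$: see Lemma~\ref{lemma:K0}. To compare it with~\cite{CLO} we give a version in terms of oscillation. Let $p_\pm(E)$ be the essential bounds of $\pp$ on $E$, and put
\[ \omega(Q)=\frac1{p_-(Q)}-\frac1{p_+(Q)},\qquad h(s)=\frac1{\log(e+1/s)}. \]

\begin{theorem}\label{thm:osc}
Let $\Omega$ be a bounded John domain and assume~\eqref{eq:standing}. Suppose that for every interior cube $Q$,
\begin{align}
\omega(Q)&\le C_0h(d(Q)),\label{eq:osc1}\\
\omega(Q)&\le \frac{1-\alpha}n+C_0h(\ell(Q)).\label{eq:osc2}
\end{align}
Then each of the following implies~\eqref{eq:SP}:
\begin{enumerate}
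\item[(i)] $\displaystyle\sup_{x\in\Omega}\int_{S_{x,\tau_K}}d(x)^{-nq(y)/q_+(Q(x))}\,dy<\infty$;
\item[(ii)] $p_+(S_{x,\tau_K})-p_+(Q(x))\le Ch(d(x))$ for all $x\in\Omega$;
\item[(iii)] $\omega(Q)\le\varepsilon_0h(d(Q))$ for all interior cubes with $d(Q)$ sufficiently small, where $\varepsilon_0>0$ is a constant that depends only on $\Omega$ and $q_+$.
\end{enumerate}
If $\Omega$ is inner uniform, then~\eqref{eq:SP} is equivalent to {\rm(i)}.
\end{theorem}

The condition $\partial LH_0^{\tau_K}$ implies~\eqref{eq:osc1} and the one-sided condition (ii). The interior hypothesis of~\cite{CLO} implies~\eqref{eq:osc2}, and so does $p_-\ge n$. Hence Theorem~\ref{thm:osc} contains~\cite[Theorem~1.4]{CLO} and extends it to $\alpha=1$ and to $p_-=1$. Condition (iii) involves only interior cubes, and it admits exponents that have no limit at any boundary point. The bound~\eqref{eq:osc2} is optimal: $C_0$ cannot be replaced by a function that tends to infinity, however slowly. For $\alpha<1$ the same is true of~\eqref{eq:osc1}; for $\alpha=1$ it follows from~\eqref{eq:osc2}.

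The same method improves the Sobolev inequality in~\cite[Theorem~1.5]{CLO}.

\begin{theorem}\label{thm:sobolev}
Let $\Omega$ be a bounded domain, assume~\eqref{eq:standing}, and suppose that
\[ \bigg|\frac1{p(x)}-\frac1{p(y)}\bigg|\le\frac{1-\alpha}n+C_0h(|x-y|),\qquad x,y\in\Omega,\ x\ne y. \]
Then $\|f\|_\qq\le C\|\nabla f\|_\pp$ for all $f\in W_0^{1,\pp}(\Omega)$.
\end{theorem}

The equivalence in Theorem~\ref{thm:main} has two limitations. Part (b) is false for some John domains, and $\Kloc(\Omega)$ is not a necessary condition (Examples~\ref{ex:holes} and~\ref{ex:jump}). Our last theorem has neither limitation, though its condition is less explicit. Let $\mathcal A$ be the set of $u\in W^{1,\pp}(\Omega)$ with $0\le u\le1$ and $|\{u>0\}|\le|\Omega|/2$. For measurable $E\subset\Omega$ define
\[ \capa_\lambda(E)=\inf\bigg\{\int_\Omega\big(\lambda d^{1-\alpha}|\nabla u|\big)^{p(x)}dx:\ u\in\mathcal A,\ u=1\text{ a.e. on }E\bigg\}, \]
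with $\inf\emptyset=\infty$.

\begin{theorem}\label{thm:cap}
Let $\Omega$ be any bounded domain and assume only~\eqref{eq:standing}. Then~\eqref{eq:SP} holds if and only if there exist a constant $C$ and a summable sequence $\varepsilon_k\ge0$ such that
\begin{equation}\label{eq:cap}
\int_E2^{kq(x)}\,dx\le C\capa_{2^k}(E)+\varepsilon_k
\end{equation}
for all integers $k\ge0$ and all $E$ with $\capa_{2^k}(E)\le1$.
\end{theorem}

For constant exponents, criteria of this kind are due to Maz'ya~\cite{Ma}; capacities were applied to variable exponent embeddings in~\cite{HH1}. Example~\ref{ex:mazya} shows that the direct translation of Maz'ya's condition into variable exponent norms is not sufficient.

\medskip

The idea of the proofs is to treat each height $\lambda=2^k$ separately and to regard $\lambda^{q(x)}$ as a weight. No maximal operator appears, which is why we can take $p_-=1$. Several ingredients come from earlier work. The local-to-global scheme on a tree of Whitney cubes is that of~\cite{CLO,LG}. On each cube we combine Maz'ya's truncation method (see~\cite{Ha}) with a good-$\lambda$ argument in the spirit of Franchi, P\'erez and Wheeden~\cite{FPW}. The parameter $r$ is a power bump, as in two-weight theory~\cite{SW}. Deducing doubling from a Sobolev inequality has a precedent for measures in~\cite{KMR}. In one dimension, necessary and sufficient conditions for the variable exponent Hardy inequality are known for certain classes of exponents; see~\cite{MZ}.

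The paper is arranged as follows. Section~\ref{sec:prelim} contains the basic estimates and sufficient conditions for $\Kloc(\Omega)$. In Section~\ref{sec:hardy} we bound a Hardy-type operator on the Whitney tree. We prove the sufficiency parts of Theorems~\ref{thm:main} and~\ref{thm:osc} in Section~\ref{sec:SP}, and Theorem~\ref{thm:sobolev} in Section~\ref{sec:sobolev}. Section~\ref{sec:necessity} treats necessity and sharpness, and Section~\ref{sec:cap} contains the proof of Theorem~\ref{thm:cap}.

The letters $C$ and $c$ denote positive constants that may depend on $\Omega$, $\alpha$ and $\pp$, but not on the functions, points or cubes under consideration. We write $X\approx Y$ if $cY\le X\le CY$.

\section{Variable Lebesgue spaces and the local condition}\label{sec:prelim}

We refer to~\cite{CF,DHHR} for the basic theory. For a measurable exponent $s(\cdot)$ with values in $[1,\infty]$ we use the norm
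\[ \|f\|_{s(\cdot)}=\inf\bigg\{\lambda>0:\int|f(x)/\lambda|^{s(x)}\,dx\le1\bigg\}, \]
where $t^\infty=0$ for $t\le1$ and $t^\infty=\infty$ for $t>1$. Then $\|f\|_{s(\cdot)}\le1$ if and only if $\int|f|^{s(x)}dx\le1$. If $s_+<\infty$, a bound on either of these quantities gives a bound on the other. H\"older's inequality \cite[Lemma~3.2.20]{DHHR} states that
\[ \|fg\|_{s(\cdot)}\le2\|f\|_{s_1(\cdot)}\|g\|_{s_2(\cdot)},\qquad \frac1{s(\cdot)}=\frac1{s_1(\cdot)}+\frac1{s_2(\cdot)}. \]
The space $W^{1,\pp}(\Omega)$ consists of the weakly differentiable $f$ with $f,|\nabla f|\in L^\pp(\Omega)$, and $W_0^{1,\pp}(\Omega)$ is the closure in it of the compactly supported Lipschitz functions.

A dilation changes all norms, and the quantities $N_r$, by bounded factors. So in proving Theorems~\ref{thm:main} and~\ref{thm:osc} and the lemmas leading to them, \emph{we assume that $\diam\Omega\le1$}. In particular, $|\Omega|\le1$ and $d\le1$.

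Write $\mu_\lambda(E)=\int_E\lambda^{q(x)}dx$. For $v\ge0$ on $E$, splitting into dyadic levels gives
\begin{equation}\label{eq:levels}
\begin{gathered}
\sum_{k\ge0}\mu_{2^k}(\{v\ge2^k\})\le2\int_Ev^{q(x)}dx,\\
\int_Ev^{q(x)}dx\le|E|+2^{q_+}\sum_{k\ge0}\mu_{2^k}(\{v>2^k\}).
\end{gathered}
\end{equation}

Our first lemma turns a condition on norms into an estimate at every relevant height. Estimates of this kind for one exponent and one cube appear in~\cite{Ko}, \cite[Section~5.7]{DHHR} and~\cite{ABD}. We need a version with two exponents and two sets.

\begin{lemma}\label{lemma:key}
Let $A,r\ge1$ and $0<D\le A$, and let $s(\cdot)$ be either $\pp$ or $\qq$. Let $E\subset F$ satisfy $0<|F|\le\min(1,A|E|)$ and
\[ D\,N_r(F)\|\chi_E\|_{s'(\cdot)}\le A|E|. \]
If $g\ge0$, $\int_Eg^{s(x)}dx\le1$ and $1\le\lambda\le AD\,g_E$, then
\[ \mu_{\lambda,r}(F)\le C(A,q_+)\int_Eg^{s(x)}\,dx. \]
\end{lemma}

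\begin{proof}
Let $\Lambda=1/N_r(F)$ and $\Lambda_*=1/\|\chi_E\|_{s'(\cdot)}$. Then $\Lambda\ge1$ because $|F|\le1$, and $\Lambda\Lambda_*\ge D/(A|E|)$ by hypothesis. H\"older's inequality gives $\int_Eg\le2/\Lambda_*$, so $\lambda\le2A^2\Lambda$. Replacing $\lambda$ by $\min(\lambda,\Lambda)$ therefore changes $\mu_{\lambda,r}(F)$ by a factor of at most $(2A^2)^{q_+}$. Hence we may assume that $\lambda=\Lambda^\theta$ with $0\le\theta\le1$.

Put $m=|E|^{1-\theta}$. By Jensen's inequality,
\[ \mu_{\lambda,r}(F)\le|F|^{1-\theta}\le Am,\qquad \int_E(\Lambda_*^\theta)^{s'(x)}\,dx\le m. \]
On the other hand, since $D\le A$,
\[ \Lambda_*^\theta\int_Eg\,dx\ge(\Lambda\Lambda_*)^\theta\frac{|E|}{AD}\ge A^{-1-\theta}D^{\theta-1}m\ge\frac m{A^2}. \]
For $0<\varepsilon<1$ and $1\le s\le q_+$ we have Young's inequality $ab\le\varepsilon^{-q_+}a^s+\varepsilon b^{s'}$. It yields
\[ \frac m{A^2}\le\varepsilon^{-q_+}\int_Eg^{s(x)}\,dx+\varepsilon m, \]
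and we conclude by taking $\varepsilon=1/(2A^2)$.
\end{proof}

Since $1/\cqq=1/\cpp+\alpha/n$, we have $\|\chi_Q\|_\cqq\le2|Q|^{\alpha/n}\|\chi_Q\|_\cpp$. Also, $|E|\le2\|\chi_E\|_\qq\|\chi_Q\|_\cqq$ for $E\subset Q$. Thus any cube that satisfies~\eqref{eq:K0} also satisfies
\begin{equation}\label{eq:fat}
\|\chi_Q\|_\qq\|\chi_Q\|_\cqq\le C|Q|,\qquad \|\chi_Q\|_\qq\le C\frac{|Q|}{|E|}\|\chi_E\|_\qq\quad(E\subset Q,\ |E|>0).
\end{equation}

We next give two sufficient conditions for the local hypothesis.

\begin{lemma}\label{lemma:K0}
If~\eqref{eq:K0} holds for all interior cubes, then $\pp\in\Kloc(\Omega)$. If $\pp$ is defined on $\R^n$ and~\eqref{eq:K0} holds for all cubes, then also $\qq\in\partial D^\tau(\Omega)$ for every $\tau\ge1$.
\end{lemma}

\begin{proof}
Fix an interior cube $Q$. Let $\lambda=1/\|\chi_Q\|_\qq\ge1$, so that $\mu_\lambda(Q)=1$. Let $P\subset Q$ be a cube and let $E\subset P$ with $|E|\ge|P|/2$. By~\eqref{eq:fat} we may apply Lemma~\ref{lemma:key} with $F=P$, $r=D=1$, $s(\cdot)=\qq$ and $g=\lambda$. This gives $\mu_\lambda(P)\le C\mu_\lambda(E)$. So $\lambda^{q(x)}$ is an $A_\infty$ weight on $Q$, with constants independent of $Q$. By the classical reverse H\"older inequality \cite[Chapter~V, \S3]{St}, whose proof uses only subcubes of $Q$, there are $r>1$ and $C\ge1$, independent of $Q$, with $\mu_{\lambda,r}(Q)\le C\mu_\lambda(Q)=C$. Hence $N_r(Q)\le C\|\chi_Q\|_\qq$, and the first claim follows because $\ell(Q)\le2d(Q)$.

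For the second, apply~\eqref{eq:fat} to the cube circumscribed about $B(x,\tau d(x))$, with $E=Q(x)$.
\end{proof}

\begin{lemma}\label{lemma:osc}
If~\eqref{eq:osc1} and~\eqref{eq:osc2} hold for all interior cubes, then $\pp\in\Kloc(\Omega)$.
\end{lemma}

\begin{proof}
For $|Q|\le1$ and any $r\ge1$, the definitions give
\begin{equation}\label{eq:trivial}
|Q|^{1/q_-(Q)}\le\|\chi_Q\|_\qq\le N_r(Q)\le|Q|^{1/q_+(Q)}
\end{equation}
and $\|\chi_Q\|_\cpp\le|Q|^{1-1/p_-(Q)}$. Therefore
\begin{equation}\label{eq:product}
N_r(Q)\|\chi_Q\|_\cpp\le\ell(Q)^{n-\alpha-n\omega(Q)}.
\end{equation}
Write $\ell=\ell(Q)$, $\delta=d(Q)$ and $\omega=\omega(Q)$. We must show that $\ell^{-n\omega}\le C(\delta/\ell)^{1-\alpha}$. By~\eqref{eq:osc1}, $\delta^{-n\omega}\le C$, which settles the case $\delta\le\ell\le2\delta$. If $\ell<\delta$, then by~\eqref{eq:osc2},
\[ \ell^{-n\omega}\le C(\delta/\ell)^{n\omega}\le C(\delta/\ell)^{1-\alpha}\ell^{-nC_0h(\ell)}\le C(\delta/\ell)^{1-\alpha}.\qedhere \]
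\end{proof}

Now fix a Whitney decomposition $\{Q_t\}_{t\in\Gamma}$ of $\Omega$. These are non-overlapping dyadic cubes with union $\Omega$ such that $\diam Q_t\le d(Q_t)\le4\diam Q_t$. The side lengths of two cubes that meet differ by a factor of at most $4$. The cubes $U_t=\frac{17}{16}Q_t$ are interior and have bounded overlap, and $|U_s\cap U_t|\approx|U_s|\approx|U_t|$ if $Q_s$ meets $Q_t$.

Call an interior cube \emph{large} if $d(Q)\le4\diam Q$. The cubes $Q_t$, $U_t$ and $Q(x)$ are large. If $\pp\in\Kloc(\Omega)$, then large cubes satisfy~\eqref{eq:K0}, and so~\eqref{eq:fat}. For $x\in Q_t$ we have $|Q(x)\cap Q_t|\approx|Q(x)|\approx|Q_t|$, and so in this case
\begin{equation}\label{eq:compare}
\|\chi_{Q(x)}\|_\qq\approx\|\chi_{Q_t}\|_\qq,\qquad x\in Q_t.
\end{equation}

\section{A Hardy-type operator on John domains}\label{sec:hardy}

A bounded domain is a \emph{John domain} if every point can be joined to a fixed point $x_0$ by a curve $\gamma$, parametrized by arc length, such that $d(\gamma(s))\ge cs$. In a rooted tree we write $s\succeq t$ if the path from $s$ to the root passes through $t$; this includes $s=t$. We will use the following result of L\'opez-Garc\'ia; see~\cite{LG} and~\cite[Proposition~5.2]{CLO}.

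\begin{proposition}\label{prop:tree}
If $\Omega$ is a bounded John domain, then $\Gamma$ has the structure of a rooted tree such that each cube meets its parent and, for some $K>1$, $Q_s\subset KQ_t$ whenever $s\succeq t$.
\end{proposition}

Fix this tree and call its root $t_0$. The shadow $W_t=\bigcup_{s\succeq t}Q_s$ is connected, and $|W_t|\le K^n|Q_t|$. Let $x_t$ be the center of $Q_t$. As in~\cite{CLO}, $\tau_K\ge1$ is a constant such that $W_t\subset B(x_t,\tau_Kd(x_t))$ for all $t$. By connectedness,
\begin{equation}\label{eq:shadow}
W_t\subset S_{x_t,\tau_K}.
\end{equation}
Let $W_t^j$ be the union of the $Q_s$ such that $s\succeq t$ is at least $j$ generations below $t$.

\begin{lemma}\label{lemma:decay}
Let $\mu$ be a finite, absolutely continuous measure. If $\mu(W_s)\le A\mu(Q_s)$ for all $s\succeq t$, where $A>1$, then $\mu(W_t^j)\le(1-1/A)^j\mu(W_t)$. In particular, $|W_t^j|\le(1-K^{-n})^j|W_t|$.
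\end{lemma}

\begin{proof}
Summing the hypothesis over the $s$ that are exactly $j$ generations below $t$ gives $\mu(W_t^j)\le A\big(\mu(W_t^j)-\mu(W_t^{j+1})\big)$.
\end{proof}

\begin{theorem}\label{thm:hardy}
Let $\Omega$ be a bounded John domain, and suppose that
\[ \|\chi_{W_t}\|_\qq\|\chi_{Q_t}\|_\cqq\le C|Q_t|,\qquad t\in\Gamma. \]
Then for all numbers $a_t\ge0$,
\[ \bigg\|\sum_{t\in\Gamma}a_t\chi_{W_t}\bigg\|_\qq\le C\bigg\|\sum_{t\in\Gamma}a_t\chi_{Q_t}\bigg\|_\qq. \]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lemma:key} with $E=Q_t$, $F=W_t$, $r=D=1$, $s(\cdot)=\qq$ and $g=\lambda$. We get $C_1>1$ such that
\begin{equation}\label{eq:carleson}
\mu_\lambda(W_t)\le C_1\mu_\lambda(Q_t)\quad\text{whenever }\lambda\ge1\text{ and }\mu_\lambda(Q_t)\le1.
\end{equation}
Fix an integer $J$ with $2^{q_+}(1-1/C_1)^J\le1/2$. Let $H=\sum a_t\chi_{W_t}$ and $G=\sum a_t\chi_{Q_t}$. By homogeneity it suffices to bound $\int H^{q(x)}dx$ when $\|JG\|_\qq\le(2^{q_++2}C_1)^{-1}$. In that case $\int(JG)^{q(x)}dx$ has the same bound, so by~\eqref{eq:levels} the numbers
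\[ e_k=2^{q_+}C_1\,\mu_{2^k}(\{JG>2^k\}) \]
satisfy $\sum_{k\ge0}e_k\le1/2$.

Almost everywhere on $Q_s$, $H$ equals $H_s=\sum_{t\preceq s}a_t$. Let $\Gamma_k=\{s:H_s>2^k\}$. This set contains the descendants of each of its elements. If $T_k$ is its set of minimal elements, then up to a null set $\{H>2^k\}$ is the non-overlapping union of the $W_t$, $t\in T_k$. Let $m_k=\mu_{2^k}(\{H>2^k\})$. We claim that
\begin{equation}\label{eq:recursion}
m_k\le1\quad\Longrightarrow\quad m_{k+1}\le\tfrac12m_k+e_k.
\end{equation}

Let $s\in\Gamma_{k+1}$, and let $t\in T_k$ satisfy $s\succeq t$. By the minimality of $t$, $\sum_{t\preceq u\preceq s}a_u>2^k$. So either $s$ is at least $J$ generations below $t$, or $Ja_u>2^k$ for some $u\in\Gamma_k$ with $u\preceq s$. Hence, up to a null set,
\[ \{H>2^{k+1}\}\subset\bigcup_{t\in T_k}W_t^J\ \cup\bigcup_{u\in\Gamma_k,\ Ja_u>2^k}W_u. \]
If $m_k\le1$, then~\eqref{eq:carleson} applies with $\lambda=2^k$ to every index in $\Gamma_k$. By Lemma~\ref{lemma:decay},
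\[ \mu_{2^k}(\{H>2^{k+1}\})\le(1-1/C_1)^Jm_k+C_1\mu_{2^k}(\{JG>2^k\}). \]
Multiplying by $2^{q_+}$ gives~\eqref{eq:recursion}.

Since $m_0\le|\Omega|\le1$, induction shows that $m_k\le1$ for all $k$. Summing~\eqref{eq:recursion} then gives $\sum m_k\le3$, and~\eqref{eq:levels} completes the proof.
\end{proof}

In Section~\ref{sec:necessity} we will need the following known property of John domains. We include the short proof.

\begin{lemma}\label{lemma:aikawa}
Let $\Omega$ be a bounded John domain. There exists $0<\kappa<1$ such that if $x\in\Omega$ and $d(x)\le\rho\le\ell(Q_{t_0})$, then
\[ \int_{\Omega\cap B(x,2\rho)}d(y)^{-\kappa}\,dy\le C\rho^{n-\kappa}. \]
\end{lemma}

\begin{proof}
Choose $\kappa$ so that $4^\kappa(1-K^{-n})<1$. On a cube $j$ generations below $t$ we have $d\ge4^{-j}\ell(Q_t)$. So by Lemma~\ref{lemma:decay}, $\int_{W_t}d^{-\kappa}\le C\ell(Q_t)^{n-\kappa}$. If $Q_s$ meets $B(x,2\rho)$, then $\ell(Q_s)\le3\rho$. Let $Q_t$ be the first cube on the path from $s$ to the root with $\ell(Q_t)\ge\rho$. Then $\ell(Q_t)\le4\rho$ and $KQ_t$ meets $B(x,2\rho)$. The number of such cubes $Q_t$ is bounded, and their shadows cover $\Omega\cap B(x,2\rho)$.
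\end{proof}

\section{Improved Sobolev-Poincar\'e inequalities}\label{sec:SP}

We first prove an inequality on a single cube, in a form that can be summed over the Whitney decomposition. Recall that $m$ is a median of $f$ on $R$ if each of the sets $\{f>m\}$ and $\{f<m\}$ occupies at most half of $R$.

\begin{proposition}\label{prop:cube}
Let $R$ be a cube with $|R|\le1$, and let $\ell(R)/2\le\delta\le1$. Suppose that for some $r>1$ and every cube $Q\subset R$,
\[ N_r(Q)\|\chi_Q\|_\cpp\le A\,\ell(Q)^{n-1}\delta^{1-\alpha}. \]
Let $f\in W^{1,1}(R)$ have median $m$, and let $g=\delta^{1-\alpha}|\nabla f|$. If $\int_Rg^{p(x)}dx\le1$, then
\[ \int_R|f-m|^{q(x)}\,dx\le C(n,A,r,q_+)\bigg(|R|+\int_Rg^{p(x)}\,dx\bigg). \]
\end{proposition}

\begin{proof}
By symmetry it is enough to estimate $v=(f-m)_+$. For $k\ge0$, let $E_k=\{x\in R:v(x)>2^k\}$ and $g_k=g\chi_{E_k\setminus E_{k+1}}$. Let $\gamma=2^{-n-1}$, and let $\mathcal P_k$ be the family of maximal dyadic subcubes $P$ of $R$ such that $|P\cap E_k|>\gamma|P|$. These cubes cover almost all of $E_k$, and each cube of $\mathcal P_{k+1}$ lies in a cube of $\mathcal P_k$. Moreover,
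\begin{equation}\label{eq:half}
|P\cap E_k|\le|P|/2,\qquad P\in\mathcal P_k.
\end{equation}
This follows from maximality if $P\ne R$, and from the choice of $m$ if $P=R$. Put
\[ M_k=\sum_{P\in\mathcal P_k}\mu_{2^k,r}(P). \]
Then $\mu_{2^k}(E_k)\le M_k$ and $M_0\le|R|$.

Fix $P\in\mathcal P_k$. Let $P_i$ be the cubes of $\mathcal P_{k+1}$ inside $P$, and let $\eta_P=\sum_i|P_i|/|P|\le1$. Since $\mu_{\lambda,r}(Q)=|Q|^{1/r'}\big(\int_Q\lambda^{rq(x)}dx\big)^{1/r}$, H\"older's inequality for sums gives
\begin{equation}\label{eq:children}
\sum_i\mu_{2^{k+1},r}(P_i)\le2^{q_+}\eta_P^{1/r'}\mu_{2^k,r}(P).
\end{equation}
Define $\eta$ by $2^{q_+}\eta^{1/r'}=1/2$. If $\eta_P\le\eta$, the right-hand side is at most $\frac12\mu_{2^k,r}(P)$.

Suppose instead that $\eta_P>\eta$. Then $|P\cap E_{k+1}|\ge\gamma\eta|P|$. The function $u=\min\big((v-2^k)_+,2^k\big)$ equals $2^k$ on $E_{k+1}$, and by~\eqref{eq:half} it vanishes on at least half of $P$. By the $L^1$ Poincar\'e inequality,
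\[ \gamma\eta2^k\le u_P\le\frac2{|P|}\int_P|u-u_P|\,dx\le C\ell(P)|\nabla u|_P\le C\ell(P)\delta^{\alpha-1}(g_k)_P. \]
Now apply Lemma~\ref{lemma:key} to $g_k$, with $E=F=P$, $s(\cdot)=\pp$ and $D=\ell(P)\delta^{\alpha-1}\le2$. We get $\mu_{2^k,r}(P)\le C\int_Pg_k^{p(x)}dx$.

Combining the two cases and summing~\eqref{eq:children} over $P$, we obtain
\[ M_{k+1}\le\tfrac12M_k+C\int_Rg_k^{p(x)}\,dx. \]
The sets $E_k\setminus E_{k+1}$ are disjoint, so $\sum_kM_k\le2|R|+C\int_Rg^{p(x)}dx$. The conclusion follows from~\eqref{eq:levels}.
\end{proof}

We now pass from cubes to the whole domain.

\begin{theorem}\label{thm:shadow}
Let $\Omega$ be a bounded John domain and $\pp\in\Kloc(\Omega)$. If
\begin{equation}\label{eq:shadow-doubling}
\|\chi_{W_t}\|_\qq\le C\|\chi_{Q_t}\|_\qq,\qquad t\in\Gamma,
\end{equation}
then~\eqref{eq:SP} holds.
\end{theorem}

\begin{proof}
Let $g=d^{1-\alpha}|\nabla f|$. By homogeneity it suffices to show that $\|f-f_\Omega\|_\qq\le C$ when $\|g\|_\pp\le1$. Let $m_t$ be a median of $f$ on $Q_t$. Every cube $Q\subset Q_t$ is interior and has $d(Q)\le2d(Q_t)$. So Proposition~\ref{prop:cube} applies with $R=Q_t$ and $\delta=d(Q_t)$, and
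\begin{equation}\label{eq:local-part}
\sum_t\int_{Q_t}|f-m_t|^{q(x)}\,dx\le C\sum_t\bigg(|Q_t|+\int_{Q_t}g^{p(x)}\,dx\bigg)\le C.
\end{equation}

Let $a_t=\ell(U_t)|\nabla f|_{U_t}$. The $L^1$ Poincar\'e inequality gives $|m_t-f_{U_t}|\le Ca_t$, and also $|f_{U_s}-f_{U_t}|\le C(a_s+a_t)$ if $Q_s$ meets $Q_t$. Let $b=f_{U_{t_0}}$. Following the path from $s$ to the root, we get $|m_s-b|\le C\sum_{t\preceq s}a_t$. That is,
\begin{equation}\label{eq:chain}
\sum_s|m_s-b|\chi_{Q_s}\le C\sum_ta_t\chi_{W_t}\quad\text{a.e.}
\end{equation}
We have $a_t\le D\,g_{U_t}$, where $D=\ell(U_t)d(U_t)^{\alpha-1}\le2$. If $a_t\ge1$, then Lemma~\ref{lemma:key} with $E=F=U_t$ and $s(\cdot)=\pp$ gives $\mu_{a_t}(U_t)\le C\int_{U_t}g^{p(x)}dx$. Therefore
\[ \sum_t\int_{Q_t}a_t^{q(x)}\,dx\le|\Omega|+C\sum_t\int_{U_t}g^{p(x)}\,dx\le C. \]
By~\eqref{eq:shadow-doubling} and~\eqref{eq:fat}, Theorem~\ref{thm:hardy} applies, so the right-hand side of~\eqref{eq:chain} has $L^\qq$ norm at most $C$. Together with~\eqref{eq:local-part} this gives $\|f-b\|_\qq\le C$. Finally, $|f_\Omega-b|\le C$ by H\"older's inequality.
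\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By~\eqref{eq:shadow}, the doubling condition and~\eqref{eq:compare},
\[ \|\chi_{W_t}\|_\qq\le C\|\chi_{Q(x_t)}\|_\qq\le C\|\chi_{Q_t}\|_\qq. \]
Now apply Theorem~\ref{thm:shadow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
By Lemma~\ref{lemma:osc}, $\pp\in\Kloc(\Omega)$. Since $1/q_-(Q)-1/q_+(Q)=\omega(Q)$, \eqref{eq:osc1} and~\eqref{eq:trivial} show that
\begin{equation}\label{eq:size}
\|\chi_Q\|_\qq\approx|Q|^{1/q_+(Q)}\quad\text{for large cubes }Q.
\end{equation}
Hence (i) is equivalent to $\qq\in\partial D^{\tau_K}(\Omega)$, and both assertions about (i) follow from Theorem~\ref{thm:main}. (Part (b) of that theorem is proved in Section~\ref{sec:necessity}.)

Assume (ii). Since $q$ is an increasing Lipschitz function of $p\in[1,p_+]$, we have $q(y)\le q_+(Q(x))+Ch(d(x))$ a.e.\ on $S_{x,\tau_K}$. The integrand in (i) is then at most $Cd(x)^{-n}$, so (i) holds.

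Assume (iii), where $\varepsilon_0$ is chosen so that $e^{2n\varepsilon_0q_+^2}(1-K^{-n})<1$. We verify~\eqref{eq:shadow-doubling}. We may ignore finitely many indices, and so assume that $\ell=\ell(Q_t)$ is small. For $s\succeq t$ we have $d(U_s)\le C\ell$, and hence
\[ q_+(U_s)-q_-(U_s)\le q_+^2\,\omega(U_s)\le\frac{2\varepsilon_0q_+^2}{\log(1/\ell)}. \]
Consecutive cubes $U_s$ along a path overlap in positive measure. So a.e.\ on a cube $j$ generations below $t$,
\[ q(y)\le q_+(Q_t)+\frac{2\varepsilon_0q_+^2(j+1)}{\log(1/\ell)}. \]
Let $\lambda=|Q_t|^{-1/q_+(Q_t)}\le\ell^{-n}$. By Lemma~\ref{lemma:decay},
\[ \mu_\lambda(W_t)\le\frac{|W_t|}{|Q_t|}\sum_{j\ge0}e^{2n\varepsilon_0q_+^2(j+1)}(1-K^{-n})^j\le C. \]
Thus $\|\chi_{W_t}\|_\qq\le C/\lambda$, and~\eqref{eq:shadow-doubling} follows from~\eqref{eq:size}.
\end{proof}

\section{The Sobolev inequality}\label{sec:sobolev}

For functions that vanish on the boundary, one application of Proposition~\ref{prop:cube} is enough. We extend the exponent by McShane's formula. Note that $h$ is increasing and $h(s)/s$ is decreasing, so $h$ is subadditive; we set $h(0)=0$.

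\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
After a dilation, $\overline\Omega$ lies in the interior of a unit cube $R$ and $|\Omega|\le1/2$. Let $\Omega'=\{x\in\Omega:p(x)\le p_+\}$, which has full measure in $\Omega$. For $x\in R$ define
\[ b(x)=\min\bigg(1,\ \inf_{y\in\Omega'}\Big[\frac1{p(y)}+C_0h(|x-y|)\Big]\bigg). \]
Then $1/p_+\le b\le1$ and $|b(x)-b(y)|\le C_0h(|x-y|)$. By hypothesis, $b\le1/p\le b+(1-\alpha)/n$ on $\Omega'$. Put $p=1/b$ on $R\setminus\Omega'$. The extended exponent satisfies~\eqref{eq:standing}, and
\[ \omega(Q)\le\frac{1-\alpha}n+C_0h(\diam Q) \]
for every cube $Q\subset R$. By~\eqref{eq:product}, Proposition~\ref{prop:cube} applies with $\delta=1$. The extension of $f$ by zero lies in $W^{1,1}(R)$ and has median $0$. Hence $\|\nabla f\|_\pp\le1$ implies $\|f\|_\qq\le C$.
\end{proof}

\section{Necessity and sharpness of the conditions}\label{sec:necessity}

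If $u$ vanishes on half of $\Omega$, then $|u_\Omega|\le2|\Omega|^{-1}\int_\Omega|u-u_\Omega|$. So on any bounded domain, \eqref{eq:SP} implies
\begin{equation}\label{eq:SP0}
\|u\|_\qq\le C\|d^{1-\alpha}\nabla u\|_\pp\quad\text{if }u\in W^{1,\pp}(\Omega),\ |\{u\ne0\}|\le|\Omega|/2.
\end{equation}

\subsection*{Necessity of doubling at the boundary}
We test~\eqref{eq:SP0} with a high power of a cutoff function. This lets us absorb the part of the gradient that lies close to the boundary.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Fix $\tau\ge1$; constants may depend on $\tau$. Write $\Phi(y)=\|\chi_{Q(y)}\|_\qq$. Given $x\in\Omega$, let $\rho=\tau d(x)$ and $S=S_{x,2\tau}$. Since $\Phi(x)\ge|Q(x)|$, the doubling inequality is trivial when $\rho$ is bounded below. So we may assume that $\rho\le\ell(Q_{t_0})$ and $|B(x,2\rho)|\le|\Omega|/2$.

We first show that $\Phi$ grows at most polynomially in $S$. If $|y-z|\le d(y)/(8\sqrt n)$, then $|Q(y)\cap Q(z)|\approx|Q(y)|\approx|Q(z)|$, so $\Phi(y)\approx\Phi(z)$ by~\eqref{eq:fat}. Any curve $\gamma$ in $\Omega$ can be cut into at most $C(1+\int_\gamma ds/d)$ arcs whose endpoints are related in this way. Let $y\in S$, so that $d(y)\le3\rho$. Join $x$ to $y$ by a curve of length at most $4A\rho$ as in the definition of inner uniformity. On its first half, $d(\gamma(s))\ge\max(s/A,\,d(x)-s)\ge c(s+d(x))$, and similarly on its second half. Hence $\int_\gamma ds/d\le C+C\log(3\rho/d(y))$. It follows that for some $L>0$, independent of $x$,
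\[ \Phi(y)\le C\big(\rho/d(y)\big)^L\Phi(x),\qquad y\in S. \]
The Whitney cubes that meet $S$ lie in $B(x,5\rho)$. By the triangle inequality and~\eqref{eq:compare},
\begin{equation}\label{eq:poly}
\big\|(d/\rho)^{L+n}\chi_S\big\|_\qq\le C\Phi(x)\sum_{Q_t\cap S\ne\emptyset}\frac{|Q_t|}{\rho^n}\le C\Phi(x).
\end{equation}

Next, let $\beta=1-\alpha$ if $\alpha<1$, and $\beta=\kappa/n$ if $\alpha=1$. In both cases $0<\beta\le1$ and
\[ \|d^{1-\alpha-\beta}\chi_S\|_{n/\alpha}\le C\rho^{1-\beta}. \]
This is immediate in the first case, and it is Lemma~\ref{lemma:aikawa} in the second. Let $N=(L+n)/\beta$ and
\[ \phi(y)=\Big(1-\frac{|y-x|}{2\rho}\Big)\chi_S(y). \]
Since $\Omega\cap\partial S\subset\partial B(x,2\rho)$, the function $\phi$ is locally Lipschitz in $\Omega$, and $|\nabla\phi|\le\chi_S/(2\rho)$. By~\eqref{eq:SP0} and H\"older's inequality,
\[ \|\phi^N\|_\qq\le C\rho^{1-\beta}\|d^\beta\nabla(\phi^N)\|_\qq\le C_2\big\|(d/\rho)^\beta\phi^{N-1}\big\|_\qq. \]
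Considering separately the points where $C_2(d/\rho)^\beta\le\phi/2$ and those where this fails, we see that
\[ C_2(d/\rho)^\beta\phi^{N-1}\le\tfrac12\phi^N+(2C_2)^N(d/\rho)^{L+n}\chi_S. \]
The first term has finite norm and can be absorbed, so~\eqref{eq:poly} gives $\|\phi^N\|_\qq\le C\Phi(x)$. Since $\phi\ge1/2$ on $S_{x,\tau}$, the proof is complete.
\end{proof}

\subsection*{Sharpness of the oscillation bounds}
The following construction is a variant of the one in~\cite[Section~8]{CLO}.

\begin{proposition}\label{prop:sharp}
Let $\Omega$ be a bounded John domain and $0\le\alpha\le1$. Let $L:(0,\infty)\to[1,\infty)$ be non-increasing, with $L(s)\to\infty$ as $s\to0$. Replace $C_0$ by $C_0L(\ell(Q))$ in~\eqref{eq:osc2}; or, if $\alpha<1$, replace $C_0$ by $C_0L(d(Q))$ in~\eqref{eq:osc1}. In either case there is an exponent that satisfies the weakened bound, the other bound and {\rm(ii)}, and for which~\eqref{eq:SP} fails.
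\end{proposition}

\begin{proof}
Choose $s_j$ with $L(s_j)\ge j$. Take balls $B_j=B(z_j,r_j)$ such that $r_j\to0$, the closures of the $5B_j$ are disjoint, $d(z_j)\ge20r_j$, and
\[ \varepsilon_j:=jh(r_j)\le\min(h(s_j),1/8). \]
In the first case, place the balls $5B_j$ in a fixed compact subset of $\Omega$ and put $\sigma=(1-\alpha)/n$. In the second, take $d(z_j)=20r_j$ and $\varepsilon_j\le(1-\alpha)/n$, and put $\sigma=0$. We have
\begin{equation}\label{eq:eps}
\varepsilon_j\min(1,s/r_j)\le L(s)h(s),\qquad s>0.
\end{equation}
For $s\le s_j$ this holds because $h(r_j)\min(1,s/r_j)\le h(s)$, and for $s>s_j$ because $\varepsilon_j\le h(s_j)$.

Let $A_j=3B_j\setminus2B_j$. Let $0\le\psi_j\le1$ be $r_j^{-1}$-Lipschitz, equal to $1$ on $A_j$, and zero outside $4B_j\setminus B_j$. With $b=\alpha/n+1/4$, define
\[ \frac1\pp=b+\sum_j\big(\sigma\chi_{A_j}+\varepsilon_j\psi_j\big). \]
Then~\eqref{eq:standing} holds. In the first case $\pp$ is constant near $\partial\Omega$, so~\eqref{eq:osc1} holds, and~\eqref{eq:eps} with $s=\ell(Q)$ gives the weakened form of~\eqref{eq:osc2}. In the second case~\eqref{eq:osc2} is clear. An interior cube that meets $4B_j$ has $d(Q)\ge r_j$, so~\eqref{eq:eps} with $s=d(Q)$ gives the weakened form of~\eqref{eq:osc1}.

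If $Q(x)$ meets $4B_j$, then its diameter exceeds $10r_j$, so it meets $5B_j\setminus4B_j$ in positive measure. Hence $p_+(Q(x))=1/b=p_+$ for every $x$, and (ii) holds.

Finally, let $u_j=\min\big(1,(3-|x-z_j|/r_j)_+\big)$. In both cases,
\[ \|u_j\|_\qq\ge\|\chi_{B_j}\|_\qq\approx r_j^{nb-\alpha},\qquad \|d^{1-\alpha}\nabla u_j\|_\pp\le Cr_j^{nb-\alpha+n\varepsilon_j}. \]
Since $r_j^{\varepsilon_j}\to0$, \eqref{eq:SP0} fails.
\end{proof}

\subsection*{Examples}
Suppose that $\pp$ is locally Lipschitz and
\begin{equation}\label{eq:gradient}
|\nabla p|\le\eta(d)\,h(d)/d
\end{equation}
for some bounded function $\eta$. For interior cubes, $\omega(Q)\le C\ell(Q)h(d(Q))/d(Q)$, so~\eqref{eq:osc1} and~\eqref{eq:osc2} hold, even for $\alpha=1$. If $\eta(s)\to0$ as $s\to0$, then (iii) holds as well.

\begin{example}[Boundary log-H\"older continuity is not necessary]
Let $0<\gamma<1$. The exponents
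\[ \tfrac32\pm\tfrac14h(d)^\gamma\qquad\text{and}\qquad\tfrac32+\tfrac14\sin\sqrt{1+\log(1/h(d))} \]
satisfy~\eqref{eq:gradient} with $\eta(s)\to0$. So~\eqref{eq:SP} holds for them on every bounded John domain and for all $0\le\alpha\le1$. None of them is in $\partial LH_0^\tau$ for any $\tau\ge1$, since the oscillation on $B(x,d(x))$ is at least $\frac14h(d(x))^\gamma$. The last one, which is modeled on an example of Lerner~\cite{Le}, has no limit at any boundary point.
\end{example}

\begin{example}[Doubling does not follow from the local conditions]
Let $\Omega$ be the unit ball and $k_j=20\cdot2^j$, $j\ge1$. Let $b(0)=1/2$, let $b'(k)=-2/k$ on the intervals $[k_j,k_j+j]$, and let $b'=0$ elsewhere. Then $3/10\le b\le1/2$, and $1/\qq=b(\log(1/d))$ defines an exponent that satisfies~\eqref{eq:gradient}. By~\eqref{eq:size}, $\|\chi_{Q(x)}\|_\qq\approx e^{-nkb(k)}$ when $d(x)=e^{-k}$. Take $x$ and $y$ on the same radius, with $d(x)=e^{-k_j}$ and $d(y)=e^{-k_j-j}$. Since $(kb)'\le-1$ on $[k_j,k_j+j]$, we have $\|\chi_{Q(y)}\|_\qq\ge ce^{nj}\|\chi_{Q(x)}\|_\qq$. But $Q(y)\subset S_{x,2}$, so~\eqref{eq:SP} fails by Theorem~\ref{thm:main}(b). In particular, $\varepsilon_0$ in (iii) cannot be arbitrary.
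\end{example}

\begin{example}[Theorem~\ref{thm:main}(b) fails on some John domains]\label{ex:holes}
Let $z_j=(2^{-j},0)\in\R^2$, $j\ge1$. Let $\psi_j$ be the continuous function of $s=|x-z_j|$ that equals $1$ for $s\ge8^{-j}$, has derivative $1/(js\log(1/s))$ on $(2\rho_j,8^{-j})$, and vanishes for $s\le2\rho_j$. This determines $\rho_j>0$. Form $\Omega$ by removing from $(-1,1)^2$ the horizontal axis, except for the open intervals of radius $\rho_j$ about the $z_j$. This is a John domain, since it consists of two rectangles joined through the gaps.

Let $p=1+\frac14\min_j\psi_j$ above the axis and $p=1$ elsewhere. Where $\nabla\psi_j\ne0$ we have $s\ge2\rho_j$ and $d\le2s$. So there $|\nabla p|\,d/h(d)$ is at most $C/j$, and for fixed $j$ it tends to $0$ with $d$. Thus~\eqref{eq:gradient} holds with $\eta(s)\to0$, and~\eqref{eq:SP} holds. However, for $x=(2^{-j},-2^{-j})$ we have $p=1$ on $Q(x)$, while $p=5/4$ on a fixed proportion of $S_{x,3}$. Hence $\qq\notin\partial D^3(\Omega)$.
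\end{example}

\begin{example}[The local condition is not necessary]\label{ex:jump}
Let $\Omega$ be a cube, cut by a coordinate hyperplane into boxes $\Omega_1$ and $\Omega_2$, and let $\pp$ be constant on each. Since $\dist(\cdot,\partial\Omega_i)\le d$ on $\Omega_i$, the constant exponent inequality bounds $\|(f-f_{\Omega_i})\chi_{\Omega_i}\|_\qq$ by $C\|d^{1-\alpha}\nabla f\|_\pp$. Also, $|f_{\Omega_i}-f_\Omega|\le C\|f-f_\Omega\|_1\le C\|d\nabla f\|_1$. So~\eqref{eq:SP} holds. But if the jump of $1/\pp$ exceeds $(1-\alpha)/n$, then Definition~\ref{def:local} fails on small cubes centered on the hyperplane.
\end{example}

\section{A characterization for arbitrary exponents}\label{sec:cap}

In this section $\Omega$ is any bounded domain. The sufficiency of~\eqref{eq:cap} follows by truncation. For its necessity we combine test functions at different heights. The grouping argument that produces the $\varepsilon_k$ is similar to the one used for embeddings of Musielak-Orlicz spaces; see~\cite[Section~2.8]{DHHR}.

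\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Assume~\eqref{eq:cap}, and let $\|d^{1-\alpha}\nabla f\|_\pp\le1$. Let $m$ be a median of $f$ on $\Omega$, and let $v$ be either $(f-m)_+$ or $(m-f)_+$. The function $u_k=\min\big((2^{-k}v-1)_+,1\big)$ belongs to $\mathcal A$ and equals $1$ on $E_k=\{v>2^{k+1}\}$. Since $2^k|\nabla u_k|=|\nabla f|\chi_{\{2^k<v<2^{k+1}\}}$ a.e., we have $\sum_k\capa_{2^k}(E_k)\le1$. By~\eqref{eq:cap}, $\sum_k\mu_{2^k}(E_k)\le C$. Applying~\eqref{eq:levels} to $v/2$ gives $\|v\|_\qq\le C$. Hence $\|f-m\|_\qq\le C$, and~\eqref{eq:SP} follows.

Conversely, assume~\eqref{eq:SP}. Suppose that $k\ge1$ and $c_k=\capa_{2^k}(E_k)\le1$. Choose $u_k\in\mathcal A$, equal to $1$ a.e.\ on $E_k$, with
\[ \int_\Omega\big(2^kd^{1-\alpha}|\nabla u_k|\big)^{p(x)}dx\le c_k+2^{-k}. \]
By~\eqref{eq:SP0}, $\|2^ku_k\|_1\le C$, so $|\{u_k>1/2\}|\le C_32^{-k}$, with $C_3$ independent of $k$ and $E_k$. Fix $k_0\ge1$ such that $\sum_{k\ge k_0}C_32^{-k}\le|\Omega|/2$.

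Let $I$ be a finite set of integers $k\ge k_0$, and let the sets $E_k$, $k\in I$, be as above, with $\sum_{k\in I}c_k\le2$. The function $f=\max_{k\in I}2^k(2u_k-1)_+$ vanishes on at least half of $\Omega$, and
\[ \int_\Omega\big(d^{1-\alpha}|\nabla f|\big)^{p(x)}dx\le2^{p_+}\sum_{k\in I}(c_k+2^{-k})\le3\cdot2^{p_+}. \]
Since $f\ge2^k$ a.e.\ on $E_k$, \eqref{eq:levels} and~\eqref{eq:SP0} give
\begin{equation}\label{eq:block}
\sum_{k\in I}\mu_{2^k}(E_k)\le2\int_\Omega f^{q(x)}\,dx\le M,
\end{equation}
where $M$ does not depend on $I$ or on the sets.

For $k<k_0$ put $\varepsilon_k=\mu_{2^k}(\Omega)$, and for $k\ge k_0$ put
\[ \varepsilon_k=\sup\big\{\mu_{2^k}(E)-M\capa_{2^k}(E):\ \capa_{2^k}(E)\le1\big\}. \]
Taking $E=\emptyset$ shows that $\varepsilon_k\ge0$, and~\eqref{eq:cap} holds with $C=M$. It remains to prove summability. Take any sets $E_k$, $k_0\le k\le k_1$, with $c_k\le1$. Split the indices into consecutive blocks, closing each block as soon as its sum of the $c_k$ reaches $1$. On a closed block $1\le\sum c_k\le2$, so $\sum(\mu_{2^k}(E_k)-Mc_k)\le0$ by~\eqref{eq:block}. There is at most one other block, and by~\eqref{eq:block} it contributes at most $M$. Taking the supremum over the sets $E_k$ gives $\sum_{k=k_0}^{k_1}\varepsilon_k\le M$ for every $k_1$.
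\end{proof}

For constant exponents, truncation shows that~\eqref{eq:SP} is equivalent to Maz'ya's condition
\begin{equation}\label{eq:mazya}
\|\chi_{\{u=1\}}\|_\qq\le C\|d^{1-\alpha}\nabla u\|_\pp,\qquad u\in\mathcal A.
\end{equation}
We finish by showing that this simpler condition cannot replace~\eqref{eq:cap}.

\begin{example}\label{ex:mazya}
Let $\alpha=0$, $\Omega=(-2,2)^2$ and $H=(-1,1)\times(-1,0)$. For $j\ge2$, let $r_j=4^{-j}$ and define rooms and passages
\[ R_j=(2^{-j},2^{-j}+r_j)\times(r_j,2r_j),\qquad P_j=(2^{-j},2^{-j}+r_j^9)\times[0,r_j]. \]
Let $p=6$ on $H$ and on the passages, $p=3$ on the rooms, and $p=1$ elsewhere. Note that $d\ge1$ wherever $p>1$.

We first verify~\eqref{eq:mazya}. Let $u\in\mathcal A$ and $f=\lambda u$, where $\lambda>0$ and $\|d\nabla f\|_\pp\le1$. We must show that $\mu_\lambda(\{u=1\})\le C$. By~\eqref{eq:SP0} for the constant exponent $1$, $\int_\Omega f\le C$. This handles the set where $p=1$. By Morrey's inequality, $f\le C$ on $H$.

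For $(x,y)\in P_j$ let $I(x)=\int_0^{r_j}|\nabla f(x,s)|\,ds$. By H\"older's inequality, $\int I^6\,dx\le r_j^5$, the integral being over the base of $P_j$. By absolute continuity on almost every vertical line, $f(x,y)\le C+I(x)$. Hence $\int_{P_j}f^6\le Cr_j^6$, which is summable. Moreover, $I\le r_j^{-2/3}$ on a set of lines of positive measure, and by Morrey's inequality the oscillation of $f$ on $R_j$ is at most $C$. So $f\le Cr_j^{-2/3}$ on $R_j$. Thus $\{u=1\}$ meets $R_j$ in positive measure only if $\lambda^3r_j^2\le C$. The sum of $\mu_\lambda(R_j)=\lambda^3r_j^2$ over these $j$ is geometric, and so bounded. This proves~\eqref{eq:mazya}.

Now let $0\le u_j\le1$ be $r_j^{-1}$-Lipschitz, equal to $1$ on $R_j$, and zero outside the concentric square $3R_j$. These squares are disjoint, and $3R_j$ meets neither $H$ nor any other room or passage. For $f=\sum_{j=2}^Jj^{-1/3}r_j^{-2/3}u_j$ we have
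\[ \int_\Omega|\nabla f|^{p(x)}dx\le\sum_{j\ge2}\big(j^{-2}+9r_j^{1/3}\big)\le C,\qquad \int_\Omega f^{p(x)}dx\ge\sum_{j=2}^J\frac1j. \]
Letting $J\to\infty$, we see that~\eqref{eq:SP0} fails, and hence so does~\eqref{eq:SP}.
\end{example}

\end{document}
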